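\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{L\'evy bandits with good and bad news}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decision maker divides his time between a safe arm and a risky arm whose payoff is one of two L\'evy processes. Cohen and Solan solved this problem when every jump is good news, and asked whether that hypothesis can be dropped. We solve it for every pair of L\'evy processes with finite means. Their formula for the optimal cut-off remains valid once its parameter $\alpha$ is defined by $\ln(1+1/\alpha)=\int_0^\infty e^{-ru}D(u)\,du/u$, where $D(u)$ is the total variation distance between the two laws up to time $u$. We find the optimal payoff and all optimal strategies, and show that their formula for the payoff holds if and only if no jump is bad news.

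We then allow finitely many types and several decision makers. The discounted game has a symmetric Markov perfect equilibrium, and all such equilibria have the same payoff, which is the fixed point of an explicit contraction. For two types we determine exactly when the encouragement effect is present.
\end{abstract}

\maketitle

\section{Introduction}

A manufacturer who tries out a new product learns about its quality from daily sales, from occasional large orders, and from occasional recalls. He learns only while the product is on the market, so he must weigh current losses against the value of further information. A large order makes him more optimistic and a recall makes him less so. A model of his problem should therefore let beliefs jump in both directions.

The standard model is a two-armed bandit in continuous time. A decision maker (DM) has a safe arm and a risky arm, and the type of the risky arm, High or Low, is unknown. Explicit solutions were given by Bolton and Harris (1999) for Brownian payoffs, and by Keller, Rady and Cripps (2005) and Keller and Rady (2010) for Poisson payoffs. Cohen and Solan (2009, Theorem 2.3) unified these models. They assumed that the two L\'evy measures are finite and that the measure of the High type dominates that of the Low type, so that every jump is good news. Their first open question is whether dominance can be dispensed with. The published version, Cohen and Solan (2013), admits infinite L\'evy measures with a finite difference, but keeps dominance. Keller and Rady (2015) solved the opposite case of Poisson breakdowns. H\"orner, Klein and Rady (2022) exclude bad-news jumps because they rely on an explicit solution of the one-agent problem.

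Our first result, Theorem \ref{main}, solves the problem for two arbitrary L\'evy processes with finite means. The optimal cut-off depends on the information structure only through the total variation distance between the two types. In particular, it does not change when good news and bad news are interchanged. Theorem \ref{sharp} shows that dominance is exactly the condition under which the payoff formula of Cohen and Solan is correct.

The tools behind Theorem \ref{main} are known. A standard change of measure (see, e.g., Ekstr\"om and Wang (2022)) turns the stopping problem into a perpetual put on the likelihood ratio. Such problems were solved through the running infimum by Darling, Liggett and Taylor (1972) and Mordecki (2002), and we use the averaging form of their argument (see Surya (2007)). Kaspi and Mandelbaum (1995) applied fluctuation theory to L\'evy bandits with a known law, and Alili and Kyprianou (2005) related smooth pasting to regularity. In discrete time, Keener (1985) expressed the cut-off of a two-state bandit through ladder variables and Spitzer series. Our formula is a continuous-time counterpart of such series.

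It is natural to ask next for any finite number of types. A linear cut-off rule then fails already for three types (Proposition \ref{three}). Nevertheless, a characterization is available, and it extends to the strategic version of the problem, which is another question of Cohen and Solan (2009). With discounting, the symmetric equilibrium was found for two types and Brownian or Poisson payoffs in the papers cited above. Keller and Rady (2020) allow finitely many types and jumps in both directions, but in an undiscounted game with a free background signal and Lipschitz strategies. Theorem \ref{game} treats the discounted game, with arbitrary L\'evy types and Borel strategies. The feedback form of the equilibrium and the device of dividing by the total intensity of experimentation come from Bolton and Harris (1999, 2000). The new step is to show that the equilibrium condition is a contraction, although the resulting equation has no discounting where players mix. Theorem \ref{enc} describes the equilibrium for two types.

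Section 2 contains the model and the results, Section 3 lists open problems, and Section 4 contains the proofs.

\section{The model and the main results}

\subsection{Reminder about L\'evy Processes}

We use Blumenthal's zero-one law, the strong Markov property, quasi-left-continuity, and the Wiener--Hopf factorization in the following form (Sato (1999), Section 45). Let $Y$ be a real L\'evy process, and let $\xi$ be an independent exponential time with rate $q>0$. Put $\underline Y=\inf_{u\le\xi}Y(u)$. Then $Y(\xi)-\underline Y$ is independent of $\underline Y$ and has the law of $\sup_{u\le \xi}Y(u)$, and
\begin{equation}\label{WH}
E e^{\eta\underline Y}=\exp\Big(-\int_0^\infty e^{-qu}\,E\big(1-e^{\eta Y(u)}\big)^+\,\frac{du}{u}\Big),\qquad \eta>0 .
\end{equation}

\subsection{L\'evy Bandits}

The safe arm pays $s$ per unit of time, and the discount rate is $r>0$. The risky arm has one of $n$ types. Under type $i$ it generates an $\mathbb R^d$-valued L\'evy process $X$ with law $P_i$, and these laws are distinct. The first coordinate $X^1$ is the payoff, and the other coordinates are additional signals. We assume only that $g_i:=E_iX^1(1)$ exists and is finite.

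Let $\bar P=\frac1n\sum_iP_i$, and let $(\F_u)$ be the right-continuous, $\bar P$-completed filtration of $X$. Let $Z_i(u)$ be the c\`adl\`ag density of $P_i$ with respect to $\bar P$ on $\F_u$. For a prior $p$ in the simplex $\Delta$ put $P_p=\sum_ip_iP_i$. After $u$ units of experimentation the posterior is $\pi(u)$, where $\pi_i(u)=p_iZ_i(u)/\sum_jp_jZ_j(u)$.

As in Cohen and Solan (2013), a \emph{strategy} is a process $K$ such that $K(0)=0$, both $K(t)$ and $t-K(t)$ are nondecreasing, and each $K(t)$ is a stopping time. Here $K(t)$ is the time devoted to the risky arm up to time $t$. The payoff is
\begin{equation}\label{V}
\begin{split}
V_K(p)&=E_p\int_0^\infty re^{-rt}\,d\big[X^1(K(t))+s(t-K(t))\big]\\
&=s+\sum_ip_i(g_i-s)\,E_i\int_0^\infty re^{-rt}\,dK(t).
\end{split}
\end{equation}
The first integral is defined by integration by parts, and the second equality is Wald's identity. Let $U(p)=\sup_KV_K(p)$.

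By Blumenthal's law, two types either agree on $\F_0$ or are mutually singular on $\F_0$. In the latter case we call them \emph{instantly distinguishable}.

\subsection{The Optimal Strategy}

Let $n=2$, with type 1 High and type 2 Low, and identify a belief with the probability of High. The problem is trivial unless $g_2<s<g_1$, which we assume whenever we speak of High and Low types. Put
\[
L(u)=\ln\frac{Z_1(u)}{Z_2(u)}\in[-\infty,\infty],\qquad
D(u)=\sup_{C\in\F_u}|P_1(C)-P_2(C)| .
\]
Define $\alpha\ge0$ and $p^*$ by
\begin{equation}\label{alpha}
\ln\Big(1+\frac1\alpha\Big)=\int_0^\infty e^{-ru}D(u)\,\frac{du}{u},
\qquad
p^*=\frac{\alpha(s-g_2)}{(\alpha+1)(g_1-s)+\alpha(s-g_2)},
\end{equation}
with $\alpha=0$ if the integral diverges. Let $I=\inf_{u\le\xi}L(u)$, where $\xi$ is an independent exponential time with rate $r$.

\begin{thm}\label{main}
If the two types are instantly distinguishable, then $\alpha=p^*=0$ and $U(p)=pg_1+(1-p)s$. Otherwise $0<\alpha<\infty$, and the following hold for every $p\in(0,1)$.
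\begin{enumerate}
\item A strategy $K$ is optimal if and only if, $P_p$-a.s.\ and for a.e.\ $t$,
\[
K'(t)=\begin{cases}0&\text{if }\pi(K(t))<p^*,\\ 1&\text{if }\pi(K(t))>p^*.\end{cases}
\]
In particular, it is optimal to use the risky arm until the posterior first falls to $p^*$ or below, and the safe arm from then on.
\item The optimal payoff is
\begin{equation}\label{U}
U(p)=pg_1+(1-p)g_2+(s-g_2)\,E_2\Big(1-p-p\,\frac{1-p^*}{p^*}\,e^{I}\Big)^+,
\end{equation}
and the law of $I$ is determined by
\begin{equation}\label{lap}
E_2e^{\eta I}=\exp\Big(-\int_0^\infty e^{-ru}E_2\big(1-e^{\eta L(u)}\big)^+\frac{du}{u}\Big),\qquad\eta>0 .
\end{equation}
\end{enumerate}
\end{thm}

Thus the DM acts like a myopic agent whose odds on High are multiplied by $1+1/\alpha$. The cut-off rises with $r$ and falls when signals are added. In the model of Keller, Rady and Cripps (2005) one has $D(u)=1-e^{-\lambda u}$, and \eqref{alpha} gives their value $\alpha=r/\lambda$.

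\subsection{Good News and Bad News}

We say that \emph{there are no bad-news jumps} if $P_2$-a.s.\ $L$ has no downward jump, a jump to $-\infty$ included. A jump of $X$ of size $z$ changes $L$ by $\ln(d\nu_1/d\nu_2)(z)$, where $\nu_i$ is the L\'evy measure of type $i$ (cf.\ Sato (1999), Theorem 33.2). So this is the dominance assumption $\nu_2\le\nu_1$ of Cohen and Solan. We use this translation only to interpret the next theorem.

\begin{thm}\label{sharp}
Suppose that the two types are not instantly distinguishable.
\begin{enumerate}
\item There is a constant $C$ such that
\begin{equation}\label{CS}
U(p)=pg_1+(1-p)g_2+C(1-p)\Big(\frac{1-p}{p}\Big)^{\alpha}\quad\text{for all }p\in(p^*,1)
\end{equation}
if and only if there are no bad-news jumps.
\item If $\gamma>0$ solves $E_2e^{-\gamma L(1)}=e^r$, then $\alpha\ge\gamma$. If there are no bad-news jumps, such a $\gamma$ exists and equals $\alpha$. Otherwise the inequality is strict.
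\item The right derivative of $U$ at $p^*$ is
\[
\frac{s-g_2}{p^*}\exp\Big(-\int_0^\infty e^{-ru}P_2(L(u)<0)\,\frac{du}{u}\Big).
\]
\end{enumerate}
\end{thm}

Under the assumptions of Cohen and Solan, the equation in part (2) is their equation $f(\gamma)=0$, so their theorem is recovered. Since $D$ is symmetric in the two types, part (2) also holds with the types interchanged. Hence, if no jump is good news, $\alpha$ solves $E_1e^{\alpha L(1)}=e^r$. Part (3) gives the exact condition for smooth pasting, whose failure for breakdowns was found by Keller and Rady (2015).

\begin{exa}
Let $X$ jump by $+1$ at rate $\lambda$ and by $-1$ at rate $\mu\in(0,\lambda)$ under High, and let the rates be interchanged under Low. Then $L=X\ln(\lambda/\mu)$. Moreover, $P_2(I\le-\ell\ln(\lambda/\mu))=z^\ell$ for $\ell=0,1,\dots$, where $z\in(0,1)$ solves $\mu z^2-(\lambda+\mu+r)z+\lambda=0$. By \eqref{alpha} and \eqref{lap}, $E_2e^I=\alpha/(\alpha+1)$, so $\alpha=\lambda(1-z)/((\lambda-\mu)z)$. By \eqref{U}, $U$ is piecewise linear with infinitely many kinks.
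\end{exa}

\subsection{Several Types and Several Decision Makers}\label{s:game}

The cut-off description does not extend beyond two types.

\begin{prop}\label{three}
There is a problem with three types in which $\{p: U(p)=s\}$ is not the intersection of $\Delta$ with a half-space.
\end{prop}

We now let $n$ be arbitrary and consider $N\ge2$ DMs. Their risky arms have the same type and are independent given the type, and all actions and outcomes are public. We assume that no two types are instantly distinguishable. This loses nothing, because agreement on $\F_0$ is an equivalence relation, and the class of the true type is learned at once. Put
\[
h(p)=\sum_ip_i(g_i-s),\qquad \psi(p)=\sum_ip_i|g_i-s|,\qquad \rho=r/N .
\]

As usual in these games, the common belief is $\pi$ run at the total intensity of experimentation. We define the play by this time change, and let $u$ denote total experimentation. A \emph{Markov strategy} is a Borel function $k:\Delta\to[0,1]$. Suppose that $N-1$ DMs use $k$, and the remaining one uses a progressively measurable intensity $j(u)\in[0,1]$. With $1/0=\infty$, set
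\[
\Lambda(u)=(N-1)k(\pi(u))+j(u),\quad A(u)=\int_0^u\frac{dv}{\Lambda(v)},\quad S=\inf\{u:A(u)=\infty\}.
\]
Thus $A(u)$ is the calendar time at which total experimentation reaches $u$, and experimentation never exceeds $S$. The payoff of the remaining DM is $s+W(j,k;p)$, where
\[
W(j,k;p)=E_p\int_0^S re^{-rA(u)}j(u)h(\pi(u))\,dA(u).
\]
The strategy $k$ is a \emph{symmetric Markov perfect equilibrium} if $j=k(\pi)$ maximizes $W(j,k;p)$ for every $p$.

Let $\W$ be the set of Borel functions $w$ on $\Delta$ with $0\le w\le\psi$. For $w\in\W$ define
\begin{equation}\label{T}
G_w=\min\{h,\,Nh+w\},\qquad (Tw)(p)=\sup_\tau E_p\int_0^\tau\rho e^{-\rho u}G_w(\pi(u))\,du ,
\end{equation}
where $\tau$ ranges over stopping times.

\begin{thm}\label{game}
\begin{enumerate}
\item The map $T$ has exactly one fixed point $w^*$ in $\W$. It is continuous, and the iterates $T^\ell0$ converge to it uniformly at a geometric rate.
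\item The strategy
\[
k^*(p)=\begin{cases}
0&\text{if }w^*(p)=0,\\[2pt]
\dfrac{w^*(p)}{(N-1)|h(p)|}&\text{if }0<w^*(p)\le-(N-1)h(p),\\[6pt]
1&\text{otherwise}
\end{cases}
\]
is a symmetric Markov perfect equilibrium, with payoff $s+w^*$.
\item Every symmetric Markov perfect equilibrium $k$ has payoff $s+w^*$. Moreover, for every prior, almost surely $k(\pi(u))=k^*(\pi(u))$ for a.e.\ $u$ such that $w^*(\pi(u))>0$.
\end{enumerate}
\end{thm}

For two types, write $p^*(\lambda)$ for the cut-off \eqref{alpha} at discount rate $\lambda$. A lone DM uses $p^*(r)$, and a planner who controls all $N$ arms uses $p^*(r/N)$. The \emph{encouragement effect} of Bolton and Harris (1999) is that equilibrium experimentation continues below $p^*(r)$.

\begin{thm}\label{enc}
Suppose that there are two types, High and Low. Then $k^*$ is continuous, and there are beliefs $\tilde p<\bar p<(s-g_2)/(g_1-g_2)$ such that $k^*$ equals $0$ on $[0,\tilde p]$, increases strictly on $[\tilde p,\bar p]$, and equals $1$ on $[\bar p,1]$. Moreover,
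\[
p^*(r/N)<\tilde p\le p^*(r),
\]
and the second inequality is strict if and only if $P_2(L(u)>0)>0$ for some $u$.
\end{thm}

So experimentation always stops inefficiently early, and there is encouragement exactly when a Low arm can raise the belief above the prior.

\section{Future directions}

Several problems remain open.
\begin{itemize}
\item We characterize $w^*$ but give no closed form for it. Nor do we have a closed form for $U$ when there are three or more types.
\item The contraction constant in Lemma \ref{contr} uses the finiteness of the set of types. We do not know whether Theorem \ref{game} holds for an arbitrary prior.
\item We do not treat asymmetric equilibria, negatively correlated arms, or geometric L\'evy payoffs.
\end{itemize}

\section{Proofs}

\subsection{The Posterior Belief}

Theorem \ref{main} is immediate for instantly distinguishable types. Indeed, then $D\equiv1$, and some $C\in\F_0$ has $P_1(C)=1$ and $P_2(C)=0$. The strategy $K(t)=t\one_C$ attains the upper bound $pg_1+(1-p)s$ that follows from \eqref{V}. From now on all types agree on $\F_0$, so $Z_i(0)=1$ and $\F_0$ is trivial.

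Under each type, the increments of $X$ after $u$ are independent of the past and have the law of $X$. Hence the likelihoods of the path on $[0,u+v]$ are proportional to the products of the likelihoods of the path on $[0,u]$ and those of the increments on $[u,u+v]$. The latter tend to $1$ as $v\downarrow0$, so passing to the right-continuous filtration does not change the densities. It follows that under $P_p$ the bounded c\`adl\`ag martingale $\pi$ is a Markov process with respect to $(\F_u)$.

For a function $f$ on $\Delta$, let $\hat f$ be its extension to $\mathbb R^n_+$ that is homogeneous of degree one. Then
\begin{equation}\label{hom}
E_p[f(\pi(u));C]=\bar E\big[\hat f(p_1Z_1(u),\dots,p_nZ_n(u));C\big],\qquad C\in\F_u .
\end{equation}
Since $0\le Z_i\le n$, this shows that $\pi$ is a Feller process.

For two types, the same product rule shows that under $P_2$ the process $L$ takes values in $[-\infty,\infty)$ and has stationary independent increments with respect to $(\F_u)$ until it reaches $-\infty$. It is therefore distributed as a L\'evy process $Y$ that is sent to $-\infty$ at an independent exponential time with some rate $c\ge0$. For a stopping time $\tau$ and an event $C\in\F_\tau$ contained in $\{\tau<\infty\}$,
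\begin{equation}\label{com}
P_1(C\cap\{L(\tau)<\infty\})=E_2[e^{L(\tau)};C].
\end{equation}
In particular, $D(u)=E_2(1-e^{L(u)})^+$. For two types we write $a=g_1-s$ and $b=s-g_2$.

\begin{lem}\label{inf}
Eq.\ \eqref{lap} holds, and $m:=E_2e^I=\alpha/(\alpha+1)\in(0,1)$.
\end{lem}

\begin{proof}
The time $\xi$ precedes the jump to $-\infty$ with probability
\[
\frac r{r+c}=\exp\Big(-\int_0^\infty e^{-ru}(1-e^{-cu})\,\frac{du}u\Big).
\]
Given this event, $\xi$ is exponential with rate $r+c$ and independent of $Y$. Apply \eqref{WH} with $q=r+c$, and use
\[
E_2(1-e^{\eta L(u)})^+=1-e^{-cu}+e^{-cu}E(1-e^{\eta Y(u)})^+ .
\]
This gives \eqref{lap}, and $\eta=1$ gives $m=\alpha/(\alpha+1)$. We have $m>0$ because $P_2(I>-\infty)>0$. We have $m<1$ because $D$ is nondecreasing and not identically zero.
\end{proof}

\subsection{Characterizing the Optimal Strategy and the Value}

For a stopping time $\tau$, let $V(\tau)$ be the payoff of $K(t)=\min\{t,\tau\}$. By \eqref{V},
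\[
V(\tau)=s+\sum_ip_i(g_i-s)P_i(\tau>\xi).
\]
The next lemma holds for any number of types.

\begin{lem}\label{mix}
For a strategy $K$ and $z\ge0$, let $\tau_z=\sup\{u\ge0:K(u+z)\ge u\}$. Then $\tau_z$ is a stopping time, and $V_K(p)=\int_0^\infty re^{-rz}V(\tau_z)\,dz$.
\end{lem}

\begin{proof}
The function $u\mapsto u-K(u+z)$ is continuous and nondecreasing. Hence $\{\tau_z<u\}=\{K(u+z)<u\}\in\F_u$. Substituting $t=u+z$,
\[
\int_0^\infty re^{-rt}dK(t)=\int_0^\infty\!\!\int_0^\infty r^2e^{-rt}\one_{\{u\le K(t)\}}\,du\,dt
=\int_0^\infty re^{-rz}(1-e^{-r\tau_z})\,dz .
\]
The claim follows from \eqref{V}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Put $x=\frac{p}{1-p}\cdot\frac{1-p^*}{p^*}$. Then $xe^{L(u)}$ is the ratio of the odds of $\pi(u)$ to the odds of $p^*$, and $ap=b(1-p)xm$ by Lemma \ref{inf}. For a stopping time $\tau$ let $I_\tau=\inf_{\tau\le u\le\xi}L(u)$. The strong Markov property and the lack of memory of $\xi$ give
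\[
E_2[me^{L(\tau)};\tau\le\xi]=E_2[e^{I_\tau};\tau\le\xi].
\]
Therefore, by \eqref{com},
\begin{equation}\label{ver}
\begin{split}
V(\tau)&-pg_1-(1-p)g_2=b(1-p)P_2(\tau\le\xi)-apP_1(\tau\le\xi)\\
&=b(1-p)E_2[1-xe^{I_\tau};\tau\le\xi]-apP_1(\tau\le\xi,\,L(\tau)=\infty).
\end{split}
\end{equation}
Since $I\le I_\tau$,
\begin{equation}\label{path}
(1-xe^{I_\tau})\one_{\{\tau\le\xi\}}\le(1-xe^I)^+ .
\end{equation}
So $V(\tau)$ is at most the right-hand side of \eqref{U}. We claim that equality holds if and only if, $P_p$-a.s.,
\begin{equation}\label{opt}
\pi(u)\ge p^*\text{ for all }u<\tau,\qquad \pi(\tau)\le p^*\text{ if }\tau<\infty .
\end{equation}

Assume \eqref{opt}. The last term of \eqref{ver} vanishes. If $\xi<\tau$, both sides of \eqref{path} are zero. If $\tau\le\xi$, then $I=I_\tau$ and $xe^I\le1$. Hence equality holds.

Conversely, assume equality. Then $P_1(\tau<\infty,L(\tau)=\infty)=0$. Also, for $P_2$-almost every path, \eqref{path} is an equality for Lebesgue-a.e.\ value of $\xi$. Letting $\xi\uparrow\tau$ and $\xi\downarrow\tau$ along such values gives \eqref{opt} $P_2$-a.s. By \eqref{com}, the events $\{u<\tau,\ \pi(u)<p^*\}$, for rational $u$, and $\{\tau<\infty,\ p^*<\pi(\tau)<1\}$ are then $P_1$-null as well. By right-continuity, \eqref{opt} holds $P_1$-a.s.

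The time $\inf\{u:\pi(u)\le p^*\}$ satisfies \eqref{opt}. Together with Lemma \ref{mix} this proves \eqref{U}. It also shows that $K$ is optimal if and only if a.s.\ $\tau_z$ satisfies \eqref{opt} for a.e.\ $z$.

It remains to translate this condition. The map $z\mapsto\tau_z+z$ is the right-continuous inverse of $t\mapsto t-K(t)$, and $K(\tau_z+z)=\tau_z$ when $\tau_z<\infty$. So the second condition in \eqref{opt} holds for a.e.\ $z$ if and only if
\[
\int_0^\infty\one_{\{\pi(K(t))>p^*\}}\,d(t-K(t))=0.
\]
Since $\tau_z\uparrow K(\infty)$, the first condition holds for a.e.\ $z$ if and only if $\pi\ge p^*$ on $[0,K(\infty))$. By right-continuity, this is equivalent to $\int_0^\infty\one_{\{\pi(K(t))<p^*\}}\,dK(t)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
We work under $P_2$. For $z>0$ let $\sigma_z=\inf\{u:L(u)<-z\}$, so that $P_2(I<-z)=E_2e^{-r\sigma_z}$.

First, suppose that $-I$ is exponential with some rate $\gamma$. We show that there are no bad-news jumps. Let $O=-z-L(\sigma_z)\ge0$ be the overshoot. For $y>0$ the strong Markov property gives
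\[
e^{-\gamma y}E_2e^{-r\sigma_z}=P_2(I<-z-y)=E_2\big[e^{-r\sigma_z}\min\{1,e^{-\gamma(y-O)}\}\big].
\]
Hence $O=0$ a.s.\ on $\{\sigma_z<\infty\}$, for every $z$. If downward jumps of size greater than $2z$ had positive rate, then with positive probability one of them would occur before $L$ otherwise leaves $(-z,z)$. This would give $O>0$.

\emph{Part (2).} The process $e^{-ru-\gamma L(u)}$ is a positive martingale, so optional stopping gives $P_2(I<-z)\le e^{-\gamma z}$. Thus $m\ge\gamma/(\gamma+1)$, with equality if and only if $-I$ is exponential with rate $\gamma$. By the previous paragraph, equality excludes bad-news jumps.

Suppose that there are no bad-news jumps. Then $\ln E_2e^{-\eta L(1)}$ is finite and convex on $[0,\infty)$ and vanishes at $0$. It tends to infinity, because $L$ takes negative values with positive probability. So $\gamma$ exists. The martingale is bounded up to $\sigma_z$, there is no overshoot, and the martingale tends to $0$ on $\{\sigma_z=\infty\}$. Therefore $P_2(I<-z)=e^{-\gamma z}$, and $\alpha=\gamma$.

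\emph{Part (1).} Put $y=1/x$. By \eqref{U}, Eq.\ \eqref{CS} says that $E_2(y-e^I)^+$ is proportional to $y^{\alpha+1}$ on $(0,1)$. At $y=1$ this expectation is $1-m=1/(\alpha+1)$. Differentiating, \eqref{CS} is equivalent to $P_2(e^I\le y)=y^\alpha$ on $(0,1)$, that is, to $-I$ being exponential with rate $\alpha$. We have seen that this holds exactly when there are no bad-news jumps.

\emph{Part (3).} Since $ap=b(1-p)xm$, Eq.\ \eqref{U} can be written as
\begin{equation}\label{call}
U(p)=s+b(1-p)E_2(xe^I-1)^+ .
\end{equation}
As $x\downarrow1$, $E_2(xe^I-1)^+/(x-1)\to P_2(I=0)$. So the right derivative is $bP_2(I=0)/p^*$. Let $\eta\to\infty$ in \eqref{lap} to compute $P_2(I=0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{three}}]
Let $r=1$ and $s=1/2$. Type 1 is a Poisson process with rate $1$, type 2 is identically zero, and type 3 is the difference of two independent Poisson processes with rate $1$. For each of the pairs $(1,2)$ and $(1,3)$ we have $D(u)=1-e^{-u}$, so $\alpha=1$ and $p^*=1/3$. If the set in question were cut out by a half-space, it would therefore be $\{p_1\le1/3\}$. We show that it contains $p=(6,5,5)/16$.

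For the pair $(1,3)$, under the Low type $I$ equals $0$ or $-\infty$, each with probability $1/2$. So by \eqref{call}, $U-s=\frac12(p_1-p_3/2)^+$ on that edge. By Lemma \ref{mix} it is enough to consider stopping times. Before the first jump, a stopping time coincides with a constant $t_0\le\infty$. A downward jump reveals type 3, and an upward jump excludes type 2. Hence
\[
V(\tau)-s\le\frac12\int_0^{t_0}e^{-t}\Big[p_1e^{-t}-p_2-p_3e^{-2t}+\big(p_1e^{-t}-\tfrac12p_3e^{-2t}\big)^+\Big]dt .
\]
With $y=e^{-t}$ the bracket equals $(12y-5-\frac{15}2y^2)/16$, which is negative for all $y$.
\end{proof}

\subsection{The Contraction}

In this subsection $\xi$ has rate $\rho$, so that $Tw(p)=\sup_\tau E_p[G_w(\pi(\xi));\xi<\tau]$. Let $\|w-w'\|$ be the least $C$ such that $|w-w'|\le C\psi$, and let
\[
\delta=\min\Big\{\bar E\Big|\sum_iy_iZ_i(\xi)\Big|:\ \sum_i|y_i|=1\Big\}\le1 .
\]
If this expectation vanishes, then $\sum_iy_iP_i=0$. Distinct L\'evy laws are mutually singular by the law of large numbers, so $y=0$. Hence $\delta>0$.

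\begin{lem}\label{contr}
For $w,w'\in\W$ we have $0\le Tw\le\psi$ and $|Tw-Tw'|\le(1-\delta/2)\|w-w'\|\,\psi$. If $w$ is continuous, so is $Tw$.
\end{lem}

\begin{proof}
The first claim holds because $G_w\le h\le\psi$ and $\psi(\pi)$ is a martingale. By \eqref{hom},
\begin{equation}\label{That}
\widehat{Tw}(y)=\sup_\tau\bar E\big[\min\{\hat h,N\hat h+\hat w\}(y_1Z_1(\xi),\dots,y_nZ_n(\xi));\,\xi<\tau\big].
\end{equation}
Since the $Z_i$ are bounded, uniform continuity on compact sets gives the last claim.

In the supremum that defines $Tw(p)$, only those $\tau$ with $E_p[G_w(\pi(\xi));\xi<\tau]\ge0$ matter. Fix such a $\tau$, and let $C=\{\xi<\tau,\ h(\pi(\xi))<0\}$. With all functions evaluated at $\pi(\xi)$,
\[
0\le E_p[h;\xi<\tau]\le-E_p[|h|;C]+E_p[|h|;C^c]\le-E_p|h|+2E_p[\psi;C^c].
\]
By \eqref{hom}, $E_p|h|\ge\delta\psi(p)$. Since $E_p\psi=\psi(p)$, we get $E_p[\psi;C]\le(1-\delta/2)\psi(p)$. Now $G_w=G_{w'}=h$ where $h\ge0$, and $|G_w-G_{w'}|\le|w-w'|$ everywhere. So
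\[
E_p[G_w;\xi<\tau]\le Tw'(p)+\|w-w'\|\,E_p[\psi;C].
\]
Take the supremum over $\tau$, and then interchange $w$ and $w'$.
\end{proof}

The continuous functions in $\W$ form a complete metric space under $\|\cdot\|$. Banach's theorem and Lemma \ref{contr} therefore give part (1) of Theorem \ref{game}.

\subsection{Existence and Uniqueness of the Equilibrium}

Fix $w\in\W$ and a Markov strategy $k$, and write $\kappa=(N-1)k$. Define
\[
F=\rho(G_w-w)=\min\{\rho(h-w),\,rh\},
\]
and, for $j\in[0,1]$ with $\kappa+j>0$,
\begin{equation}\label{H}
H(j)=\frac{r(jh-w)}{\kappa+j}=rh-\frac{r(w+\kappa h)}{\kappa+j}.
\end{equation}
Note that $F=rh$ if $w+(N-1)h\le0$, and $F=\rho(h-w)$ otherwise. Inside time integrals, all these functions are evaluated at the current belief. We localize by the stopping times
\[
S_\ell=\min\big\{S,\ \ell,\ \inf\{u:A(u)\ge\ell\}\big\}\uparrow S .
\]
On $[0,S_\ell]$ the process $A$ is continuous and at most $\ell$. Also, $\Lambda(u)>0$ for a.e.\ $u<S$.

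\begin{proof}[\textbf{Proof of Theorem \ref{game}(2)}]
Let $w=w^*$, $k=k^*$, and $\tau^*=\inf\{u:w(\pi(u))=0\}$. We use the basic theorem of optimal stopping for a Feller process with a bounded continuous running reward (Peskir and Shiryaev (2006), Sections 2 and 6). It states that
\[
e^{-\rho u}w(\pi(u))+\int_0^u\rho e^{-\rho v}G_w\,dv
\]
is a supermartingale, and a martingale when stopped at $\tau^*$. By integration by parts, the same is true of
\begin{equation}\label{M}
M(u)=w(\pi(u))+\int_0^uF\,dv .
\end{equation}

Stopping when $h(\pi)$ first falls to $h(p)/2$ shows that $w(p)>0$ whenever $h(p)>0$. Consequently, if $w+(N-1)h\le0$, then $w+\kappa h=0$ and $H(j)=rh=F$ for all $j$. Otherwise $k=1$ and $H(j)\le H(1)=F$. So always $H(j)\le F$, with equality for $j=k>0$.

For any intensity $j$ and $u\le S_\ell$, integration by parts gives
\begin{multline}\label{ito}
e^{-rA(u)}w(\pi(u))+\int_0^ure^{-rA}jh\,dA\\
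=w(p)+\int_0^ue^{-rA}\,dM+\int_0^ue^{-rA}(H(j)-F)\,dv .
\end{multline}
The right-hand side, stopped at $S_\ell$, is a supermartingale. Since $w\ge0$, dominated convergence gives $W(j,k;p)\le w(p)$.

The choices $j=0$ and $j=k(\pi)$ lead to proportional intensities $\Lambda$, and so to the same $S$. For $j=0$, Eq.\ \eqref{ito} shows that $e^{-rA}w(\pi)$, stopped at $S_\ell$, is a nonnegative supermartingale. It stays at zero once it gets there, so $w(\pi(u))=0$ for $\tau^*\le u<S$. But $k(\pi(u))>0$, and hence $w(\pi(u))>0$, for a.e.\ $u<S$. Therefore $S\le\tau^*$.

Now take $j=k(\pi)$. Since $S\le\tau^*$, the right-hand side of \eqref{ito} is a martingale up to $S_\ell$. It remains to check that $e^{-rA(S_\ell)}w(\pi(S_\ell))\to0$. This is clear if $A(S)=\infty$. If $A(S)<\infty$, then $S<\infty$ and $S_\ell=S$ for large $\ell$. In this case $w(\pi(S))=0$, for otherwise $k(\pi)$ would be bounded away from zero just after $S$, and $A$ would be finite there. Thus $W(k(\pi),k;p)=w(p)$.
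\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{game}(3)}]
Let $k$ be a symmetric equilibrium with payoff $s+w$. The function $w$ is Borel by \eqref{hom} and Fubini's theorem. We have $w\ge0$ because $j=0$ is available, and $w\le\psi$ because $jh\le\psi$ and $\psi(\pi)$ is a martingale. Also $w(p)>0$ if $h(p)>0$, since a DM can experiment until $h(\pi)$ falls to $h(p)/2$ and never again. We show that $w=Tw$. Below, $\Lambda$, $A$ and $S$ refer to the equilibrium play.

\emph{Step 1: the equilibrium condition holds pointwise along the play.} Let
\[
B=\{w+\kappa h<0\}\cup\{w+\kappa h>0,\ k<1\}.
\]
We claim that a.s.\ $\pi(u)\notin B$ for a.e.\ $u<S$. Put $J(S)=0$, and for $u<S$ put
\[
J(u)=\int_u^Se^{-r(A(v)-A(u))}\rho h(\pi(v))\,dv .
\]
By the Markov property, $E_p[J(u)\mid\F_u]=w(\pi(u))$ on $\{u<S\}$. Moreover,
\begin{equation}\label{J}
J'=-\frac{r(kh-J)}{\Lambda}\ \text{ a.e.\ on }[0,S),\qquad |J(u)|\le\min\{1,\rho(S-u)\}\max|h| .
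\end{equation}
Consider the deviation $j=\min\{1,2k\}$ on $\{w+\kappa h>0\}$, $j=k/2$ on $\{w+\kappa h<0\}$, and $j=k$ elsewhere. Its total intensity $\tilde\Lambda$ lies between $\Lambda/2$ and $2\Lambda$, so it has the same $S$. Let $\tilde A$ be its clock. By \eqref{J}, $e^{-r\tilde A(u)}J(u)\to0$ as $u\uparrow S$, and so
\[
J(0)=\int_0^Se^{-r\tilde A}\Big(\frac{rJ}{\tilde\Lambda}+\frac{r(kh-J)}{\Lambda}\Big)du .
\]
The integrand is bounded by a constant times $e^{-r\tilde A}/\tilde\Lambda$. We may therefore take expectations and replace $J(u)$ by $w(\pi(u))$. This yields
\[
W(j(\pi),k;p)-w(p)=E_p\int_0^Se^{-r\tilde A}\big(H(j)-H(k)\big)\,du .
\]
Where $k>0$, Eq.\ \eqref{H} shows that $H(j)-H(k)$ is nonnegative, and positive on $B$. The left-hand side is at most zero, which proves the claim.

At a belief outside $B$ with $k>0$, there are two cases. Either $w+\kappa h=0$, and then $w+(N-1)h\le0$. Or $k=1$ and $w+(N-1)h>0$. In both cases
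\begin{equation}\label{eqF}
H(k)=H(1)=F,
\end{equation}
and, if $w>0$, then $k$ is given by the formula for $k^*$ with $w$ in place of $w^*$.

\emph{Step 2: $w\le Tw$.} Integrate the derivative of $e^{-\rho u}J(u)$ over $[0,S_\ell]$ and take expectations. By Step 1,
\[
w(p)=E_p\int_0^{S_\ell}e^{-\rho u}(F+\rho w)\,du+E_p\big[e^{-\rho S_\ell}J(S_\ell)\big].
\]
The first term is at most $Tw(p)$, because $F+\rho w=\rho G_w$. The second tends to zero by \eqref{J}.

\emph{Step 3: the condition holds at almost all times, also after $S$.} Let
\[
R=\{u\ge0:\ \pi(u)\in B,\ w(\pi(u))>0\}.
\]
If $w(p)>0$, then $P_p(S>0)>0$, and so $P_p(S>0)=1$ because $\F_0$ is trivial. By Step 1, $R$ is then a.s.\ null in a right neighborhood of $0$. By the Markov property and Fubini's theorem, for every prior, a.s.\ almost every point of $R$ has a right neighborhood in which $R$ is null. Lebesgue's density theorem shows that $R$ is a.s.\ null.

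A belief outside $B$ with $w>0$ has $k>0$, so \eqref{eqF} applies to it. At a belief with $w=0$ we have $h\le0$, so $H(1)=rh/(\kappa+1)\ge rh=F$. Therefore $H(1)\ge F$ at $\pi(u)$ for a.e.\ $u\ge0$.

\emph{Step 4: $w\ge Tw$.} Let $\beta=r/(\kappa+1)\in[\rho,r]$ and $\Gamma(u)=\int_0^u\beta\,dv$. At no belief does it pay to use $j=1$ for a fixed amount of total experimentation and then return to $k$. By the Markov property,
\[
Q(u)=e^{-\Gamma(u)}w(\pi(u))+\int_0^ue^{-\Gamma}\beta h\,dv
\]
is thus a bounded supermartingale. Its right limits along the rationals form a right-continuous supermartingale $Q_+$. We have $Q_+(0)\le w(p)$, and $Q_+(u)=Q(u)$ a.s.\ for all but countably many $u$. Define $w_+(u)\ge0$ by $Q_+(u)=e^{-\Gamma(u)}w_+(u)+\int_0^ue^{-\Gamma}\beta h\,dv$. Then a.s.\ $w_+(u)=w(\pi(u))$ for a.e.\ $u$. Since $\beta(h-w)=H(1)$, integration by parts gives
\[
e^{-\rho u}w_+(u)+\int_0^ue^{-\rho v}\big(H(1)+\rho w\big)\,dv=Q_+(0)+\int_0^ue^{\Gamma(v)-\rho v}\,dQ_+(v).
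\]
The right-hand side is a supermartingale. Apply optional stopping at $\min\{\tau,t\}$, let $t\to\infty$, and use Step 3. We obtain $w(p)\ge E_p\int_0^\tau\rho e^{-\rho v}G_w\,dv$ for every stopping time $\tau$.

Hence $w=Tw$, and so $w=w^*$. The assertion about $k$ follows from Step 3 and the sentence containing \eqref{eqF}.
\end{proof}

\subsection{The Encouragement Effect}

Fix a discount rate $\lambda$, let $\xi$ have rate $\lambda$, and put $q=p^*(\lambda)$. Write $q^z$ for the belief whose odds are $e^z$ times those of $q$. Let $\sigma^\eps=\inf\{u:L(u)\le-\eps\}$ and $n_\eps=P_2(\sigma^\eps>\xi)>0$. Let $\Sigma$ be the supremum of $Y$ up to an independent exponential time with rate $\lambda+c$.

\begin{lem}\label{local}
Let $\varphi\ge0$ be continuous on $[0,1]$, and let $p=q$ or $p=q^\eps$. As $\eps\downarrow0$,
\begin{gather*}
E_p[h(\pi(\xi));\xi<\sigma^\eps]/n_\eps\to0,\\
\liminf E_p[\varphi(\pi(\xi));\xi<\sigma^\eps]/n_\eps\ge(1-q)E\varphi(q^\Sigma).
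\end{gather*}
\end{lem}

\begin{proof}
The first expectation equals $apP_1(\sigma^\eps>\xi)-b(1-p)n_\eps$. By Theorem \ref{main}, it is nonpositive for $p=q$ and nonnegative for $p=q^\eps$. Hence
\[
e^{-\eps}b(1-q)\le aqP_1(\sigma^\eps>\xi)/n_\eps\le b(1-q),
\]
which gives the first claim.

For the second claim, keep only the contribution of the Low type. By quasi-left-continuity, $\{\xi<\sigma^\eps\}=\{\inf_{u\le\xi}L(u)>-\eps\}$ $P_2$-a.s. Condition on $\xi$ preceding the jump to $-\infty$, and apply the Wiener--Hopf factorization to $Y$. It shows that, given $\xi<\sigma^\eps$, the variable $L(\xi)$ is the sum of a variable in $(-\eps,0]$ and an independent copy of $\Sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{enc}}]
Write $w=w^*$. Consider the continuous $v\in\W$ such that $\hat v$ is nondecreasing in $y_1$ and nonincreasing in $y_2$. They form a closed set that contains $0$, and by \eqref{That} it is invariant under $T$. So $w$ belongs to it, and $w$ is nondecreasing in $p$. Thus $\{w=0\}=[0,\tilde p]$ for some $\tilde p$. Since $G_w\le h$, Theorem \ref{main} at rate $\rho$ gives $\tilde p\ge p^*(\rho)$.

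The deviation $j\equiv1$ yields $h(p)$, because $h(\pi)$ is a bounded martingale. So $w\ge h$, and
\[
\varphi:=F/r+w-h=\min\Big\{w,\ \frac{N-1}N(w-h)\Big\}\ge0 .
\]
Let $\xi$ have rate $r$. Multiplying \eqref{M} by $e^{-ru}$ and integrating by parts gives
\begin{equation}\label{rform}
w(p)\ge E_p[(h+\varphi)(\pi(\xi));\xi<\tau]\quad\text{for every }\tau,
\end{equation}
with equality for $\tau=\tau^*$. In particular, $w\ge U-s$, so $\tilde p\le p^*(r)<b/(a+b)$. The function $w+(N-1)h$ is continuous and strictly increasing. It is negative at $\tilde p$ and positive at $b/(a+b)$. Let $\bar p$ be its zero. The stated shape of $k^*$ now follows from its definition.

\emph{Inefficiency.} Suppose that $\tilde p=q:=p^*(\rho)$. From the prior $q^\eps$ we have $\tau^*=\sigma^\eps$, so, with $\xi$ of rate $\rho$,
\[
w(q^\eps)=E_{q^\eps}[G_w(\pi(\xi));\xi<\sigma^\eps].
\]
The function $h-G_w$ is continuous, nonnegative, and positive at $q$. Also $P(\Sigma<z)>0$ for every $z>0$. By Lemma \ref{local}, $w(q^\eps)<0$ for small $\eps$, a contradiction.

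\emph{Encouragement.} Now let $q=p^*(r)$, and let $\xi$ have rate $r$. Under $P_2$ the variable $I$ is unbounded below, so \eqref{U} gives $U-s>h$ on $(0,1)$. By \eqref{call}, $U>s$ on $(q,1)$. Since $w\ge U-s$, it follows that $\varphi>0$ on $(q,1)$. If $P_2(L(u)>0)>0$ for some $u$, then $P(\Sigma>0)>0$. Lemma \ref{local} and \eqref{rform} with $\tau=\sigma^\eps$ then give $w(q)>0$, that is, $\tilde p<q$.

Finally, suppose that $P_2(L(u)>0)=0$ for all $u$. By \eqref{com}, $P_1(0<L(u)<\infty)=0$ and
\[
P_1(L(u)=\infty)=1-E_2e^{L(u)}=D(u).
\]
So under $P_q$ we have $\pi(\xi)\in[0,q]\cup\{1\}$, and $P_q(\pi(\xi)=1)>0$. On $[0,q]$ we have $\varphi\le w\le w(q)$. Also $\varphi(1)=0$, because $w(1)\le\psi(1)=h(1)$. By Theorem \ref{main}, $E_q[h(\pi(\xi));\xi<\tau^*]\le0$. The equality case of \eqref{rform} therefore gives $w(q)\le w(q)P_q(\pi(\xi)\ne1)$. Hence $w(q)=0$ and $\tilde p=q$.
\end{proof}

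\end{document}
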